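\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Def}
\newtheorem*{remark}{Remark}
\newtheorem*{exmp}{Exmp}
\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}\newcommand{\eps}{\varepsilon}
\newcommand{\Rep}{\operatorname{Rep}}

\title{The Existence Problem for Group Algebras\\ of Groups which are not Locally Compact.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
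\maketitle

\begin{abstract}
A full group algebra of a topological group is a C*-algebra whose representations are exactly the continuous unitary representations of the group. Grundling asked which groups have one, and conjectured that it suffices for all representations to decompose into irreducible ones. We prove this for separable metrizable Abelian groups and, under the continuum hypothesis, for Polish groups of type~I. We disprove it, in ZFC, for Polish groups in general. For $\R^{(\N)}$, for the canonical commutation relations with countably many degrees of freedom, for $SU(\infty)$ and for the test functions on $\R^d$, we prove that the existence of a full group algebra is independent of ZFC. For $\R^{(\N)}$ it is equivalent to a partition property of the Baire space.

\medskip\noindent\textbf{AMS classification: 22D25, 43A35, 46L05, 03E35}
\end{abstract}

\section*{Introduction.}

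Behind the Gelfand--Raikov theory of a locally compact group $G$ stands a single C*-algebra, whose nondegenerate representations are the continuous unitary representations of $G$. Its construction needs a Haar measure, which the groups of field theory and of infinite dimensional Lie theory do not have. Grundling [Gr2] therefore took the correspondence of representations as the definition of a group algebra, and asked which topological groups have one. The question is posed again as an open problem in [GN1, Sect.~II].

One obstruction is evident. A C*-algebra has many irreducible representations, while a group with a faithful continuous representation may have none [Pes]. In Remark~(3) after Theorem~1.5 of [Gr2] it is conjectured that a group algebra exists once every representation is a direct integral of irreducible ones. We determine how far this is true, and find two further obstructions. One is set-theoretic, and the other comes from Kazhdan's property~(T).

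Let $G$ be a Hausdorff topological group with a continuous normalised 2-cocycle $\sigma$. A \emph{representation} of $G$ is a strongly continuous unitary $\sigma$-representation, and these form $\Rep_\sigma G$. If no cocycle is mentioned then $\sigma=1$. We write $\C[G]$ for the $\sigma$-twisted $*$-algebra of finite linear combinations of elements of $G$, and $\Rep\cL$ for the nondegenerate representations of a C*-algebra $\cL$. A $\sigma$-homomorphism $\varphi:G\to UM(\cL)$ into the unitary multipliers gives a map $\theta(\rho):=\tilde\rho\circ\varphi$, where $\tilde\rho$ is the extension of $\rho\in\Rep\cL$ to $M(\cL)$.

\begin{defn}
The pair $(\cL,\varphi)$ is a \textbf{group algebra} if $\theta$ is injective and its image $\cR$ lies in $\Rep_\sigma G$. We call $\cR$ the \textbf{class} of $\cL$, and say that $\cL$ is \textbf{full} if $\cR=\Rep_\sigma G$. We say that $G$ has \textbf{enough irreducibles} if every representation on a separable Hilbert space is a direct integral of continuous irreducible representations.
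\end{defn}

\begin{remark}
(1) A unitary which commutes with $\theta(\rho)$ commutes with $\rho$, by injectivity of $\theta$. So $\theta(\rho)(G)''=\rho(\cL)''$, and $\cR$ is closed under direct sums, subrepresentations and unitary equivalence. If $\cL$ is full, its positive functionals correspond bijectively to the continuous positive definite functions on $G$, with $\|\omega\|=\omega(1)$. We identify the two, and call $\omega$ a \emph{state} if $\omega(1)=1$.

(2) In the later literature group algebras are called host algebras. The uniqueness theorem of [Gr2] fails already for $\Z$, see [GN1, Sect.~II], so our subject is existence. The criterion of [Gr2, Cor.~4.3] tests a given subalgebra of the dual of the Fourier--Stieltjes algebra, but does not tell whether any subalgebra passes the test. Neeb [Ne] constructed group algebras for restricted classes of representations. For $\R^{(\N)}$, the finitely supported real sequences with the inductive limit topology, Grundling and Neeb [GN2] constructed an algebra for which $\theta$ is onto but not injective.

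(3) Full group algebras were asserted to exist for inductive limits of locally compact groups in [Gr1], and for the canonical commutation relations in [GN1, Thm.~III.1], to which an erratum has appeared. By Corollary~\ref{indep} below, neither assertion is provable in ZFC (if ZFC is consistent).
\end{remark}

The set-theoretic obstruction is the following statement about the Baire space.
\begin{itemize}
\item[(P)] \emph{$\N^\N$ has a partition into compact sets such that each finite Borel measure is concentrated on countably many of them.}
\end{itemize}

Sect.~1 contains general tools. In Sect.~2 we prove that a metrizable Abelian group has a full group algebra if and only if Bochner's theorem holds for it. In Sect.~3 we assume the continuum hypothesis CH and construct full group algebras for all countable inductive limits of second countable locally compact groups of type~I. The same construction proves the conjecture for Polish groups of type~I. In Sect.~4 we show that (P) is necessary for several standard groups and that it can fail, which gives the independence theorem. In Sect.~5 we exhibit, in ZFC, a Polish group with enough irreducibles and no full group algebra.

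\section{General structures.}

Throughout the paper we assume:
\begin{itemize}
\item[$(*)$] $G$ is the union of an increasing sequence of metrizable subgroups $G_n$, and a unitary $\sigma$-representation is continuous as soon as it is continuous on each $G_n$.
\end{itemize}
Every metrizable group qualifies, with $G_n=G$. By the GNS construction, a positive definite function which is continuous on each $G_n$ is continuous.

\begin{lemma}\label{states}
Let $\cL$ be a full group algebra and $A\in\cL_+$.

(1) If a net of continuous states $\omega_i$ converges pointwise on $G$ to a function $\omega$, and weak* on $\cL$ to $\psi$, then $\omega-\psi$ is positive definite on $G$.

(2) The map $\omega\mapsto\omega(A)$ is upper semicontinuous on the continuous states, for pointwise convergence on $G$.

(3) Let $x\mapsto\omega_x$ be a pointwise continuous family of continuous states on a compact metrizable space $C$, and let $\mu$ be a finite Borel measure on $C$. Then $\omega_\mu:=\int\omega_x\,d\mu$ is continuous on $G$, and $\omega_\mu(A)\le\int\omega_x(A)\,d\mu$.
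\end{lemma}

\begin{proof}
(1) For $a\in\C[G]$ and $E\in\cL$ with $0\le E\le1$ we have
\[
\psi(\varphi(a)^*E\varphi(a))=\lim_i\omega_i(\varphi(a)^*E\varphi(a))\le\lim_i\omega_i(a^*a)=\omega(a^*a).
\]
Let $E$ run through an approximate identity.

(2) Suppose $\omega_i\to\omega$ with $\omega$ continuous. Pass to a subnet which realises $\limsup\omega_i(A)$ and converges weak* to some $\psi$. By (1), $\psi(A)\le\omega(A)$.

(3) Continuity follows from dominated convergence and $(*)$. Let $C'\subseteq C$ be closed. By (2), the affine function $\nu\mapsto\omega_\nu(A)$ is upper semicontinuous on the probability measures on $C'$. By Bauer's maximum principle it attains its maximum at a point mass. Now write $\mu$ as a countable sum of measures, each carried by a compact set on which the Borel function $x\mapsto\omega_x(A)$ varies by less than $\eps$. The corresponding series for $\omega_\mu$ converges in norm. Hence $\omega_\mu(A)\le\int\omega_x(A)\,d\mu+\eps\|\mu\|$.
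\end{proof}

\begin{lemma}\label{proper}
Let $\cL$ be a full group algebra and $A\in\cL$. Let $\gamma:H\to G$ be a continuous homomorphism from a Polish group, with $\sigma=1$ on its image.

(1) The map $h\mapsto\varphi(\gamma(h))A$ is norm continuous.

(2) Let $H=\R$, let $k:\R\to\C$ be continuous and let $c>0$. There is an $r_0$ such that $|\omega(A)|<c$ for every continuous state with $\omega(\gamma(t))=e^{irt}k(t)$ and $|r|>r_0$.
\end{lemma}

\begin{proof}
(1) This is the usual Baire argument. The map is weakly continuous, since each functional on $\cL$ is a coefficient of some $\rho\in\Rep\cL$. Hence its range is norm separable, and the set $F=\{h:\|\varphi(\gamma(h))A-A\|\le\eps\}$ is closed. Countably many translates of $F$ cover $H$, so $F^{-1}F$ is a neighbourhood of $1$. Its elements move $A$ by at most $2\eps$.

(2) Choose $s>0$ with $\|\varphi(\gamma(t))A-A\|\le c/2$ for $0\le t\le s$. In the GNS representation $(\pi,\xi)$ of $\omega$ put $v=s^{-1}\int_0^s\pi(\gamma(t))^*\xi\,dt$. Then $|\omega(A)|\le c/2+\|A\|\,\|v\|$, and
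\[
\|v\|^2=s^{-2}\int_0^s\!\!\int_0^se^{ir(t-t')}k(t-t')\,dt\,dt'
\]
tends to $0$ as $|r|\to\infty$ by the Riemann--Lebesgue lemma.
\end{proof}

\begin{defn}
For a representation $\pi$ of a topological group $H$, let $R(\pi)$ be the set of $T\in\pi(H)''$ for which $h\mapsto\pi(h)T$ is norm continuous. We call $\pi$ \textbf{tight} if the ranges of these operators span a dense subspace.
\end{defn}

The set $R(\pi)$ is a right ideal of $\pi(H)''$, analogous to $\cL_0(G)$ in [Gr2, Sect.~4]. So $\pi$ is tight if and only if $1$ lies in the strong (equivalently, $\sigma$-weak) closure of $R(\pi)$. In particular tightness is invariant under quasi-equivalence.

Representations of locally compact groups are tight, because $\pi(L^1(H))\subseteq R(\pi)$. So are those of a nuclear Fr\'echet space $N$. Indeed, by Minlos' theorem [GV, Ch.~IV] they are given by spectral measures on the dual $N'$, which is a countable union of equicontinuous sets, and the spectral projections of these sets lie in $R(\pi)$.

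\begin{proposition}\label{tight}
Let $G$ be Polish, and consider the conditions:

(a) $G$ has a full group algebra;

(b) every representation on a separable Hilbert space is tight;

(c) $G$ has enough irreducibles.

\noindent Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If all representations of $G$ are of type~I, then (c)$\Rightarrow$(b).
\end{proposition}

\begin{proof}
Let $D$ be a countable dense subgroup.

(a)$\Rightarrow$(b). By Lemma~\ref{proper}(1), $\rho(\cL)\subseteq R(\theta(\rho))$.

(b)$\Rightarrow$(c). Decompose $\pi|_D=\int^\oplus\pi_x$ into irreducibles along a maximal Abelian subalgebra of $\pi(G)'$ [Di, Sect.~8.5]. Choose a sequence $T_j\in R(\pi)$ whose ranges span a dense subspace. These operators are decomposable. For almost every $x$, some $T_j(x)$ is nonzero and
\[
\|(\pi_x(d)-1)T_j(x)\|\le\|(\pi(d)-1)T_j\|\qquad\text{for all }d\in D\text{ and all }j.
\]
So $\pi_x$ has a nonzero vector with continuous orbit. Being irreducible, it is continuous on $D$ and extends to $G$. By dominated convergence $\pi=\int^\oplus\pi_x$ on all of $G$.

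(c)$\Rightarrow$(b). Passing to a quasi-equivalent representation, we may assume that $\pi(G)'$ is Abelian. Write $\pi=\int^\oplus\pi_x\,d\mu$ with $\mu$ finite and $\pi_x$ continuous and irreducible. The diagonal algebra is maximal Abelian in $\pi(G)'$ [Di, Sect.~8.5], hence equal to it. So every decomposable operator lies in $\pi(G)''$.

Let $v_x$ be a measurable field of unit vectors and $V_k$ a decreasing base of open neighbourhoods of $1$. Then $\sup_{d\in V_k\cap D}\|\pi_x(d)v_x-v_x\|\to0$ for each $x$. By Egorov's theorem the convergence is uniform on a set $Y$ with complement of arbitrarily small measure. The projection $\int_Y^\oplus|v_x\rangle\langle v_x|$ then lies in $R(\pi)$. The ranges of such projections span a dense subspace.
\end{proof}

\section{Abelian groups.}

In this section $G$ is Abelian, $\sigma=1$, and $\widehat G$ is the group of continuous characters with the topology of pointwise convergence. Measures are finite and positive. The first statement is essentially [Ne, Ex.~2.15(b)].

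\begin{proposition}\label{comm}
Let $X$ be locally compact and $x\mapsto\chi_x$ a continuous injection $X\to\widehat G$. Suppose that the transforms $\int\chi_x\,d\mu$ of the Radon measures on $X$ are exactly the continuous positive definite functions. Then $C_0(X)$, with $\varphi(g)(x)=\chi_x(g)$, is a full group algebra. Every full group algebra of $G$ is of this form.
\end{proposition}

\begin{proof}
A Radon measure on $X$ is determined by its image in the compact group of all characters of $G$, hence by its transform. So $\theta$ is injective. The diagonal coefficients of $\theta(\rho)$ are transforms, hence continuous. Every cyclic representation is contained in some $L^2(X,\mu)$, so $\theta$ is onto. Conversely, a group algebra is commutative by Remark~(1) of the Introduction, and we take its spectrum for $X$.
\end{proof}

\begin{theorem}\label{abel}
A metrizable Abelian group $G$ has a full group algebra if and only if every continuous positive definite function is the transform of a Radon measure on $\widehat G$. If $G$ is separable, this holds if and only if $G$ has enough irreducibles, and then the algebra can be chosen separable.
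\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{comm}. For the converse, let $V_1\supseteq V_2\supseteq\cdots$ be a neighbourhood base at $1$. Let $K_n$ be the compact set of all characters $\chi$ with $\operatorname{Re}\chi\ge0$ on $V_n$, and $K_0=\emptyset$. If $g,g^2,\dots,g^m\in V_n$, then $|\arg\chi(g)|\le\pi/(2m)$ for $\chi\in K_n$. So $K_n$ is equicontinuous, and $\widehat G=\bigcup K_n$.

Let $X$ be the topological sum of the locally compact spaces $K_n\setminus K_{n-1}$. It has the same Radon measures as $\widehat G$, and their transforms are continuous by equicontinuity. So Proposition~\ref{comm} applies.

Now let $G$ be separable. Then the $K_n$ are metrizable, with the topology of pointwise convergence on a countable dense subgroup. Thus $C_0(X)$ is separable, and if it is full then $G$ has enough irreducibles. Conversely, a direct integral of continuous characters gives for each vector a Borel measure on $\bigcup K_n$. This measure is Radon, and its transform is the coefficient of the vector.
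\end{proof}

By Minlos' theorem, every nuclear Fr\'echet space therefore has a separable full group algebra. Examples are the Schwartz space $\mathcal S(\R^d)$ and $C^\infty(M)$ for a compact manifold $M$. Without metrizability the dual need not be $\sigma$-compact, and (P) takes the place of the sets $K_n$.

\begin{proposition}\label{Psuff}
If (P) holds, then $\R^{(\N)}$ has a full group algebra.
\end{proposition}

\begin{proof}
The space $\R^\N$ is a continuous bijective image of a closed subset of $\N^\N$ [Ke, Thm.~7.9], and the bijection is a Borel isomorphism. So $\R^\N$ also has a partition as in (P). Let $X$ be the topological sum of the pieces. The Radon measures on $X$ are then the Borel measures on $\R^\N$. By the theorems of Bochner and Kolmogorov, their transforms are exactly the continuous positive definite functions on $\R^{(\N)}$.
\end{proof}

\section{Construction of group algebras.}

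We return to general $(G,\sigma)$, and assume in this section:
\begin{itemize}
\item[(I)] Each $G_n$ is separable, and each representation of $G$ on a separable Hilbert space restricts to a tight representation of type~I on each $G_n$.
\end{itemize}
We will build a full group algebra as a direct sum of separable ones with disjoint classes. Each summand comes from a projection. For the canonical commutation relations, infinite products of finite rank projections were used in a similar way in [GN1].

\begin{lemma}\label{corner}
Let $\pi$ be a representation on $\cH$, and let $q\neq0$ be a projection on $\cH$ such that

(i) $g\mapsto\pi(g)q$ is norm continuous on each $G_n$;

(ii) there are selfadjoint $a_k\in\C[G]$ with $\|\pi(a_k)\|\le1$ and $\|(\pi(a_k)-q)\pi(g)q\|\to0$ for all $g\in G$.

\noindent Then the closed span $\cL_q$ of $\pi(G)q\pi(G)$ is a separable group algebra. Its class contains the restriction of $\pi$ to the closed span of $\pi(G)q\cH$.
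\end{lemma}

\begin{proof}
By (ii), $q\pi(g)q$ lies in the norm closure of $\pi(\C[G])q$. Hence $\cL_q$ is a C*-algebra, and it is separable by (i). Let $\varphi(g)$ be multiplication by $\pi(g)$. By (i), $g\mapsto\varphi(g)A$ is norm continuous on each $G_n$ for $A\in\cL_q$, so every $\theta(\rho)$ is continuous. By (ii), $\varphi(a_k)\to q$ strictly. Thus $\rho(q)$ is the strong limit of $\theta(\rho)(a_k)$, and $\theta(\rho)$ determines $\rho$. For the last claim take the identity representation of $\cL_q$ on its essential subspace.
\end{proof}

To find such projections we use a noncommutative Egorov argument. Fix a representation $\pi$ on a separable Hilbert space and a unit vector $\xi$. Put $\cN_n=\pi(G_n)''$ and $\cN=\bigcup\cN_n$.

\begin{defn}
A \textbf{pair} $(q,\cB)$ consists of a projection $q\in\cN$ and a finite dimensional $*$-algebra $\cB\subseteq\cN$ with unit $q$. A pair $(p,\cC)$ \textbf{refines} $(q,\cB)$ if $p\le q$, $p$ commutes with $\cB$, and $p\cB\subseteq\cC$. The \textbf{cost} of the refinement is $\|(q-p)\xi\|^2$.
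\end{defn}

Refinement is clearly transitive.

\begin{lemma}\label{refine}
Let $(q,\cB)$ be a pair and $\eps>0$. Each of the following can be achieved by a refinement $(p,\cC)$ of arbitrarily small cost.

(1) Given a net of positive $h_i\in\cN$ tending weakly to $0$, we have $\|ph_ip\|\le\eps$ for some $i$, which may be taken arbitrarily large.

(2) Given a finite set $F\subseteq\cN$, we have $\operatorname{dist}(pTp,\cC)<\eps$ for all $T\in F$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a finite group of unitaries of $\cB$ which spans $\cB$, for instance the block diagonal signed permutation matrices.

(1) The element $\bar h_i=\sum_{u\in\mathcal U}uh_iu^*$ of $q\cN q$ commutes with $\cB$ and dominates $qh_iq$. Let $p\le q$ be its spectral projection for $[0,\eps]$, and put $\cC=p\cB$. Then $ph_ip\le\eps p$. The cost is at most $\eps^{-1}\langle\xi,\bar h_i\xi\rangle$, which tends to $0$.

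(2) Choose $m$ with $\cB\cup F\subseteq\cN_m$. Consider the projections of $\cN_m$ which are finite sums of orthogonal Abelian projections. They are closed under finite suprema, by Kaplansky's formula. As $\cN_m$ is of type~I, those below $q$ increase to $q$. Choose one of them, $f\le q$, with $\|(q-f)\xi\|$ small, and put $p=\bigvee_{u\in\mathcal U}ufu^*$.

Then $p$ commutes with $\cB$, and $p\cN_mp$ is a finite direct sum of algebras $M_d(\mathcal Z)$ with $\mathcal Z$ an Abelian von Neumann algebra. Splitting the centre further, we may assume that on each summand the minimal projections of $p\cB$ have constant rank. On such a summand the matrix units of $p\cB$ refine to a $d\times d$ system of matrix units, so we may assume that $p\cB$ is mapped into $M_d(\C)$. Let $\cC$ be the sum of the algebras $M_d(\mathcal Z_0)$, where $\mathcal Z_0\subseteq\mathcal Z$ is a finite dimensional unital $*$-subalgebra which approximates the matrix entries of all $pTp$, $T\in F$.
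\end{proof}

\begin{proposition}\label{step}
Let $(\cL_k,\varphi_k)$ be countably many separable group algebras. Let $\pi\ne0$ be a representation on a separable Hilbert space, disjoint from all members of their classes. Then there is a separable group algebra whose class contains a nonzero subrepresentation of $\pi$, and shares no nonzero representation with the class of any $\cL_k$.
\end{proposition}

\begin{proof}
Fix strictly positive elements $A_k\in\cL_k$ of norm $1$. Fix a countable set $D\subseteq G$ which meets each $G_n$ in a dense set. Starting from $(1,\C1)$, we choose successive refinements $(q_j,\cB_j)$ of total cost less than $1$. In doing so we perform the following countably many tasks, for every rational $\eps>0$.

(a) \emph{For each $n$, some $j$ and some $T\in R(\pi|_{G_n})$ satisfy $\|(1-T)q_j\|\le\eps$.} By tightness there is a net $T_i\to1$ strongly in $R(\pi|_{G_n})$. Apply Lemma~\ref{refine}(1) to $h_i=(1-T_i)^*(1-T_i)$.

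(b) \emph{For each finite $F\subseteq D$, some $j$ and some selfadjoint $a\in\C[G]$ with $\|\pi(a)\|\le1$ satisfy}
\[
\operatorname{dist}(q_j\pi(d)q_j,\cB_j)<\eps,\qquad\|(\pi(a)-q_j)\pi(d)q_{j+1}\|\le\eps\qquad(d\in F).
\]
First apply Lemma~\ref{refine}(2) to obtain $(q_j,\cB_j)$. By Kaplansky's density theorem, $q_j$ is a strong limit of selfadjoint contractions $\pi(a_i)$. Apply Lemma~\ref{refine}(1) to $h_i=\sum_{d\in F}\pi(d)^*(\pi(a_i)-q_j)^2\pi(d)$.

(c) \emph{For each $k$, some $j$ and some $a\in\C[G]$ satisfy $\|\varphi_k(a)A_k-A_k\|\le\eps$ and $\|q_j\pi(a)\|\le\eps$.} Let $\rho_k$ be the universal representation of $\cL_k$. Since $\theta(\rho_k)$ is disjoint from $\pi$, there is a net $a_i\in\C[G]$ with $\theta(\rho_k)(a_i)\to1$ and $\pi(a_i)\to0$ in the weak operator topology. Then $\varphi_k(a_i)A_k\to A_k$ weakly in $\cL_k$, and $\pi(a_i)^*\eta\to0$ weakly for each vector $\eta$. By Mazur's theorem we may pass to convex combinations for which these limits hold in norm. Apply Lemma~\ref{refine}(1) to $h_i=\pi(a_i)\pi(a_i)^*$.

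Let $q=\inf_jq_j$. It is nonzero because the total cost is less than $1$, and it commutes with every $\cB_j$. By (a), $g\mapsto\pi(g)q$ is on each $G_n$ a uniform limit of norm continuous maps. This is condition (i) of Lemma~\ref{corner}.

Next, $(q_j-q)\cB_jq=0$. So in (b) we have $\|(q_j-q)\pi(d)q\|<\eps$, and therefore
\[
\|(\pi(a)-q)\pi(d)q\|\le2\eps\qquad(d\in F).
\]
Letting $F$ increase to $D$ and $\eps\to0$ gives condition (ii) for $g\in D$, and then for all $g\in G$ by (i). Thus $\cL_q$ is a separable group algebra whose class contains a nonzero subrepresentation of $\pi$.

Finally suppose $\tau=\theta(\rho)=\theta(\rho')$ with $\rho\in\Rep\cL_q$ and $\rho'\in\Rep\cL_k$. With $a$ as in (c),
\[
\|\rho(q)\rho'(A_k)\|\le\|\rho'(A_k)-\tau(a)\rho'(A_k)\|+\|\rho(q)\tau(a)\|\le2\eps .
\]
Hence $\rho(q)\rho'(A_k)=0$. As $\rho'(A_k)$ has dense range, $\rho(q)=0$, and so $\tau$ acts on the zero space.
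\end{proof}

\begin{theorem}\label{CH}
Assume CH. If $(G,\sigma)$ satisfies (I), then it has a full group algebra. This applies to every inductive limit of an increasing sequence of second countable locally compact groups whose $\sigma$-representations are of type~I.
\end{theorem}

\begin{proof}
As $G$ is separable, its cyclic representations act on separable spaces. By CH they can be listed, up to equivalence, as $\pi_\alpha$, $\alpha<\omega_1$. We construct separable group algebras with pairwise disjoint classes, countably many at each stage.

At stage $\alpha$, split $\pi_\alpha$ into members of the classes constructed so far and a remainder which is disjoint from all of them. If the remainder is nonzero, apply Proposition~\ref{step} to it, add the new algebra to the family, and repeat, transfinitely if necessary. Each step removes a nonzero subspace from a separable Hilbert space. So after countably many steps $\pi_\alpha$ is a direct sum of members of the classes.

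Let $\cL$ be the $c_0$-direct sum of all the algebras $\cL_i$ so obtained, with the diagonal action of $G$. Each $\rho\in\Rep\cL$ is a direct sum of $\rho_i\in\Rep\cL_i$. By disjointness, $\theta(\rho_i)$ is the largest subrepresentation of $\theta(\rho)$ in the class of $\cL_i$. So $\theta(\rho)$ determines each $\rho_i$, and $\theta$ is injective. Its image contains all cyclic representations, hence all representations.
\end{proof}

Together with Proposition~\ref{tight} this gives:

\begin{corollary}\label{typeI}
Assume CH. A Polish group of type~I has a full group algebra if and only if it has enough irreducibles.
\end{corollary}

\section{A partition principle.}

We now show that a set-theoretic hypothesis cannot be avoided in Theorem~\ref{CH}.

\begin{theorem}\label{nec}
Let $\omega_x$, $x\in\N^\N$, be a pointwise continuous family of pure continuous states of $(G,\sigma)$. Suppose that for each $n$ there are a continuous one-parameter subgroup $\gamma_n$ on which $\sigma=1$, and a continuous function $k_n$, such that
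\[
\omega_x(\gamma_n(t))=e^{ix_nt}k_n(t)\qquad(x\in\N^\N,\ t\in\R).
\]
If $(G,\sigma)$ has a full group algebra $\cL$, then (P) holds and $\cL$ is not separable.
\end{theorem}

\begin{proof}
For $A\in\cL_+$ put
\[
K_{A,m}=\{x:\omega_x(A)\ge1/m\},\qquad U_A=\bigcup_mK_{A,m}.
\]
The set $K_{A,m}$ is closed by Lemma~\ref{states}(2), and bounded in each coordinate by Lemma~\ref{proper}(2). So it is compact. A separable $\cL$ would have a strictly positive element $A$, and then $\N^\N=U_A$ would be $\sigma$-compact, which it is not.

We claim that $U_{A'}\cap K_{A,m}$ is open in $K_{A,m}$ for all $A'\in\cL_+$. Let $x^j\to x$ in $K_{A,m}$ with $\omega_{x^j}(A')=0$, and let $\psi$ be a weak* cluster point of the $\omega_{x^j}$ in $\cL^*$. By Lemma~\ref{states}(1) and purity, $\psi=c\,\omega_x$ for some $c\ge0$. Since $\psi(A)\ge1/m$ we have $c>0$. Since $\psi(A')=0$ we get $\omega_x(A')=0$, which proves the claim.

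Choose a well-ordering $\prec$ of $\cL_+$, and put $P_A=U_A\setminus\bigcup_{A'\prec A}U_{A'}$. These sets partition $\N^\N$. By the claim each $P_A\cap K_{A,m}$ is compact, so $P_A$ is $\sigma$-compact. Also by the claim, the sets $K_{A,m}\cap\bigcup_{A'\preceq A''}U_{A'}$ form a well-ordered increasing family of open subsets of the second countable space $K_{A,m}$. Such a family has only countably many distinct members. So each $U_A$ meets only countably many pieces of the partition.

Suppose that some finite measure is not concentrated on countably many pieces. Discarding the pieces of positive measure and restricting to a compact set, we get a compactly supported measure $\mu\ne0$ which vanishes on every piece. It then vanishes on every $U_A$. By Lemma~\ref{states}(3), $\omega_\mu(A)=0$ for all $A\in\cL_+$, contrary to $\omega_\mu(1)>0$.

Finally, the difference of two compact subsets of $\N^\N$ is a countable disjoint union of compact sets, since $\N^\N$ is zero-dimensional. Hence so is each $P_A$, and (P) follows.
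\end{proof}

\begin{exmp}
The following satisfy $(*)$, (I), and the hypothesis of Theorem~\ref{nec}.

(1) $G=\R^{(\N)}$, with $\omega_x(v)=\exp(i\sum x_nv_n)$ and $\gamma_n$ the coordinate axes.

(2) The canonical commutation relations: $G=\C^{(\N)}$ with $\sigma(v,w)=\exp(\frac i2\operatorname{Im}\langle v,w\rangle)$. Condition (I) follows from the Stone--von Neumann theorem. Take the real coordinate axes and the coherent states $\omega_x(v)=\exp(i\sum x_n\operatorname{Re}v_n-\|v\|^2/4)$.

(3) $G=SU(\infty)=\bigcup SU(n)$, with $\omega_x(g)=\prod_n(\det g_{[n]})^{x_n}$, where $g_{[n]}$ is the upper left $n\times n$ corner. On each $SU(n)$ this is the state of a highest weight vector, so it is pure. Let $\gamma_n(t)$ be diagonal, with entries $e^{it}$, $e^{-it}$ in places $n$, $n+1$ and $1$ elsewhere.

(4) $G=C_c^\infty(\R^d,\R)$, with $G_n$ the nuclear Fr\'echet space of functions supported in the closed ball of radius $n$. Condition $(*)$ holds because the sets $\bigcup_n(V_1+\dots+V_n)$, with $V_n$ a convex neighbourhood of $0$ in $G_n$, form a base at $0$. Choose distinct points $p_n\to\infty$ and $f_n\in G$ with $f_n(p_m)=\delta_{nm}$. Put $\omega_x(f)=\exp(i\sum x_nf(p_n))$ and $\gamma_n(t)=tf_n$.
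\end{exmp}

It remains to make (P) fail. Miller [Mi] destroys a partition into compact sets by forcing a new point outside all its pieces; see also [Sp, FS]. That alone does not suffice here, since further pieces can be added later. We add instead a \emph{measure} which vanishes on all old pieces, but for which the old points have full outer measure. Related questions on universally null sets are studied in [Go].

Let $X=(\Z/2)^\N$, with Haar measure $\lambda$. Identify $\N^\N$ with the sequences in $X$ having infinitely many ones. The complement is countable and dense. So (P) gives a partition of $X$ into closed nowhere dense sets such that each measure is concentrated on countably many of them.

Let $E=C(X,X)$, a Polish group under pointwise addition and uniform convergence. Let $E_m$ be the open subgroup of maps whose first $m$ coordinates vanish. Let $S$ be the countable dense subgroup of maps with only finitely many nonzero coordinates. For $s\in E$ and clopen $U\subseteq X$, the map $1_Us$ equals $s$ on $U$ and $0$ elsewhere. For closed $K\subseteq X$ put
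\[
O(K,\eps)=\{h\in E:\lambda(h^{-1}K)<\eps\}.
\]
This set is open, because
\begin{equation}\label{inf}
\lambda(h^{-1}K)=\inf_m\lambda\{t:h(t)|m\in K|m\},
\end{equation}
where $|m$ denotes restriction to the first $m$ coordinates. Fix any partition $\cK$ of $X$ into closed nowhere dense sets.

\begin{defn}
A condition of $\mathbb Q(\cK)$ is a pair $p=(g,H)$, where $g\in E$ and $H$ is a subgroup of $S$, such that with $[p]:=g+\overline H$:

(C1) for each clopen $U$ there is an $m$ with $1_U(H\cap E_m)\subseteq H$;

(C2) for all $K\in\cK$, $\eps>0$ and $u\in S$, the set $O(K,\eps)\cap(u+[p])$ is dense in $u+[p]$.

\noindent We put $(g',H')\le(g,H)$ if $H'\subseteq H$ and $g'\in g+\overline H$.
\end{defn}

Since $O(K,\eps)$ is open, (C2) implies for every $h\in S+[p]$:
\begin{equation}\label{dag}
\text{for all $K\in\cK$, $\eps>0$ and $m$, there is an $s\in H\cap E_m$ with $h+s\in O(K,\eps)$.}
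\end{equation}
Conversely, (C2) holds if \eqref{dag} holds for all $h\in g+S$.

The pair $(0,S)$ is a condition. Indeed, each of the finitely many values of $h(t)|m$ extends to a word whose cylinder misses the nowhere dense set $K$. If $p=(g,H)$ is a condition and $h\in[p]$, then $(h,H\cap E_m)$ is a condition below $p$. Each $s\in S$ acts as an automorphism of $\mathbb Q(\cK)$ by $s+(g,H)=(g+s,H)$.

A generic filter determines a continuous map $\mathbf g:X\to X$. Its first $m$ coordinates are those of $g$, for any $(g,H)$ in the filter with $H\subseteq E_m$. Below, $V$ is the ground model, and closed sets are reinterpreted through the trees which code them.

\begin{lemma}\label{generic}
It is forced that $\lambda(\mathbf g^{-1}K)=0$ for all $K\in\cK$, and that $\mathbf g(t)\in V$ for all $t\in X\cap V$.
\end{lemma}

\begin{proof}
Let $p=(g,H)$ and choose $h\in[p]\cap O(K,\eps)$. By \eqref{inf}, for large $m$ the condition $(h,H\cap E_m)$ forces $\lambda(\mathbf g^{-1}K)<\eps$. This proves the first claim.

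For the second, put $H^t=\{s\in H:s(t)=0\}$. It suffices to show that $(g,H^t)$ is a condition, for it then extends $p$ and forces $\mathbf g(t)=g(t)$. Property (C1) is inherited from $H$. To check \eqref{dag}, let $h\in g+S$, and choose a clopen $U$ with $t\notin U$ and $\lambda(U)>1-\eps/2$. Enlarge $m$ so that $1_U(H\cap E_m)\subseteq H$, and choose $s\in H\cap E_m$ with $h+s\in O(K,\eps/2)$. Then $1_Us\in H^t\cap E_m$ and $h+1_Us\in O(K,\eps)$.
\end{proof}

A forcing has the \emph{Sacks property} if for each $f\in\N^\N$ in the extension there is a sequence of sets $F_n$ in $V$ with $|F_n|\le2^{2^n}$ and $f(n)\in F_n$. Any other bound tending to infinity gives the same notion.

\begin{lemma}\label{sacks}
$\mathbb Q(\cK)$ is proper and has the Sacks property.
\end{lemma}

\begin{proof}
Let $M$ be a countable elementary submodel of a large $H(\chi)$, containing $\cK$, a condition $p$ and a name $\dot f$ for an element of $\N^\N$. Choose dense open sets $D_n\in M$ such that each dense open set in $M$ contains some $D_n$, and the members of $D_n$ decide $\dot f(n)$. We will find $q\le p$ and sets of at most $2^{2^n}$ elements of $D_n\cap M$ which are predense below $q$. This proves both assertions.

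Choose $p=r_0\ge r_1\ge\cdots$ in $M$, with $r_k=(g_k,H_k)$, meeting every dense open set in $M$. The closed sets $[r_k]$ decrease to a single point $g$, and $[r_k]=g+\overline{H_k}$. The members of $\cK$ are disjoint and $S$ is countable. So there is a nonempty countable $\cK_0\subseteq\cK$ such that
\[
\lambda((g+u)^{-1}K)=0\qquad\text{for all }u\in S\text{ and }K\in\cK\setminus\cK_0 .
\]
List the triples in $\cK_0\times S\times\mathbb Q_{>0}$ as $(K_n,u_n,\eps_n)$, $n\ge0$, each one infinitely often.

We construct finite groups $L_0=\{0\}\subseteq L_1\subseteq\cdots\subseteq S$ and increasing sequences $k_n$, $m_n$. Suppose $L_n$ is given.
\begin{itemize}
\item Choose $k_n$ with $s+r_{k_n}\in D_n$ for all $s\in L_n$. This is possible because the conditions $r$ with $L_n+r\subseteq D_n$ form a dense open set in $M$.
\item Choose $m_n$ such that the elements of $L_n$ vanish beyond their first $m_n$ coordinates, and $1_U(H_{k_n}\cap E_{m_n})\subseteq H_{k_n}$ for each of the $2^n$ cylinders $U$ of length $n$.
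\item By \eqref{dag} for $r_{k_n}$, choose $s_n\in H_{k_n}\cap E_{m_n}$ with $g+u_n+s_n\in O(K_n,\eps_n)$.
\item Let $J_n$ be the group generated by the $2^n$ maps $1_Us_n$, and put $L_{n+1}=L_n+J_n$.
\end{itemize}
Then $|L_n|\le2^{2^n}$. Put $H=\bigcup L_n$ and $q=(g,H)$. By construction,
\begin{equation}\label{tail}
H\cap E_{m_n}=\sum_{i\ge n}J_i\subseteq H_{k_n},\qquad H=L_n+(H\cap E_{m_n}).
\end{equation}
If $U$ is a union of cylinders of length $n$, then $1_UJ_i\subseteq J_i$ for $i\ge n$. This gives (C1). To check \eqref{dag} for $h=g+u$, take $s=0$ if $K\notin\cK_0$. Otherwise take $s=s_n$ for a large $n$ with $K_n=K$, $u_n=u$ and $\eps_n\le\eps$. So $q$ is a condition, and $q\le p$.

Let $(g',H')\le q$. By \eqref{tail}, $g'\in s+[r_{k_n}]$ for some $s\in L_n$, and then $(g',H'\cap E_{m_n})\le s+r_{k_n}$. Hence the subset $L_n+r_{k_n}$ of $D_n\cap M$ is predense below $q$.
\end{proof}

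\begin{theorem}\label{notP}
If ZFC is consistent, then so is ZFC together with the negation of (P).
\end{theorem}

\begin{proof}
Start with a model $V$ of CH and $\diamondsuit(\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\})$, for instance the constructible universe. Form a countable support iteration of length $\omega_2$, with intermediate models $V_\alpha$. At stage $\alpha$, force with $\mathbb Q(\cK_\alpha)$ if the $\alpha$-th term of the $\diamondsuit$-sequence codes a name for a partition $\cK_\alpha$ of $X$ into closed nowhere dense sets. Otherwise force trivially.

We use the following standard facts about countable support iterations of length $\omega_2$, over a model of CH, of proper forcings of size at most the continuum [Ab]. The iteration is proper, has the $\aleph_2$-chain condition, and has a dense subset of size $\aleph_2$. Each $V_\alpha$ with $\alpha<\omega_2$ satisfies CH, and no real first appears at a limit stage of uncountable cofinality. Moreover the Sacks property is preserved by such iterations, and it implies that every null set is contained in a null set coded in $V$ [BJ, Sect.~6.3].

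So in the final model $X\cap V$ is not null. As it is invariant under finite changes of coordinates, it meets every Borel set of positive measure, by the zero--one law.

Suppose that in the final model $\cK$ is a partition of $X$ into closed nowhere dense sets, such that each measure is concentrated on countably many of them. For a closed unbounded set of $\alpha$, every point of $X\cap\bigcup_{\beta<\alpha}V_\beta$ lies in a member of $\cK$ coded in $V_\alpha$. By the facts above and the usual reflection of names, the $\diamondsuit$-sequence guesses $\cK\cap V_\alpha$ at stationarily many $\alpha$ of cofinality $\omega_1$. Fix an $\alpha$ with both properties. Then $\cK_\alpha=\cK\cap V_\alpha$ is a partition in $V_\alpha$, and stage $\alpha$ adds a map $\mathbf g$ which is $\mathbb Q(\cK_\alpha)$-generic over $V_\alpha$.

Applying our assumption to the measure $\mathbf g_*\lambda$, we find $K\in\cK$ with $\lambda(\mathbf g^{-1}K)>0$. Choose $t\in V\cap\mathbf g^{-1}K$. By Lemma~\ref{generic}, $\mathbf g(t)\in V_\alpha$, so $\mathbf g(t)$ lies in a member of $\cK_\alpha$. As $\cK$ is a partition, this member is $K$. But then $\lambda(\mathbf g^{-1}K)=0$ by Lemma~\ref{generic}, a contradiction.
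\end{proof}

Theorems~\ref{CH}, \ref{nec}, \ref{notP} and Proposition~\ref{Psuff} now give:

\begin{corollary}\label{indep}
For each of the Examples (1)--(4), the existence of a full group algebra is independent of ZFC (if ZFC is consistent). It follows from CH and it implies (P). A separable full group algebra never exists. For $\R^{(\N)}$, existence is equivalent to (P).
\end{corollary}

\section{Example.}

Finally we show that the type~I hypothesis in Corollary~\ref{typeI} cannot be dropped, whatever the set theory. Let $\Lambda=SL_3(\Z)$, with a finite symmetric generating set $\Sigma$ and word length $|\cdot|$. Let $\Delta\subset SL_7(\Z)$ be the group of matrices
\[
\begin{pmatrix}\lambda&a&c\\0&\gamma&b\\0&0&1\end{pmatrix},\qquad\lambda,\gamma\in SL_3(\Z),\quad a\in M_3(\Z),\quad b,c\in\Z^3 .
\]
Similar groups are used in [Co]. Let $\Gamma$ be the normal subgroup given by $\lambda=1$, so that $\Delta=\Gamma\rtimes\Lambda$. Let $Z\cong\Z^3$ be the subgroup given by $\lambda=\gamma=1$, $a=b=0$. It is central in $\Gamma$, and $\Lambda$ acts on it by $c\mapsto\lambda c$.

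We need two properties of $\Gamma$. First, all nontrivial conjugacy classes of $\Gamma/Z=(M_3(\Z)\oplus\Z^3)\rtimes SL_3(\Z)$ are infinite, since the action of $SL_3(\Z)$ is faithful and its nonzero orbits are infinite.

Second, $\Gamma$ has property~(T). Allowing only $\gamma$ and one row of $a$, or only $\gamma$ and $b$, gives four subgroups isomorphic to $\Z^3\rtimes SL_3(\Z)$. These have property~(T), as does $\Lambda$ [BHV, Sect.~1.7]. Each element of $Z$ is the commutator of an $a$-element and a $b$-element. So every element of $\Gamma$ is a product of a bounded number of elements of the four subgroups. A unit vector which is sufficiently almost invariant is therefore moved by less than $1$ by all of $\Gamma$, and this yields a nonzero invariant vector.

Let $N$ be the space of functions $\zeta:\Lambda\to\R$ with $\sum_\nu k^{|\nu|}|\zeta(\nu)|<\infty$ for all $k$. It is a nuclear Fr\'echet space, because $\Lambda$ has at most exponential growth. Its dual $N'$ is the union of the sets $N'_k=\{z:|z(\nu)|\le k^{1+|\nu|}\text{ for all }\nu\}$. Let $\Delta$ act on $N$ through $\Lambda$ by left translation, and put
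\[
G=N\rtimes\Delta .
\]
This is a Polish Fr\'echet--Lie group, with $N$ as an open subgroup.

\begin{theorem}\label{counter}
The group $G$ has enough irreducibles, but it has no full group algebra.
\end{theorem}

\begin{proof}
Every representation is tight on the open subgroup $N$, hence on $G$. So the first claim follows from Proposition~\ref{tight}. Suppose that $\cL$ is a full group algebra.

\emph{Step 1: a family of states.} The open normal subgroup $N\times Z$ is Abelian, with character group $Y=N'\times\widehat Z$. For $y=(z,\chi)\in Y$, let $\omega_y$ be the character $y$ extended by $0$ to $G$. It is a continuous state. For the dual action of $\Lambda$ on $Y$ we have $(\lambda z)(\nu)=z(\lambda^{-1}\nu)$ and
\begin{equation}\label{equiv}
\omega_{\lambda y}(A)=\omega_y(\varphi(\lambda)^*A\varphi(\lambda)),\qquad A\in\cL .
\end{equation}
Let $\mu$ be the $\Lambda$-invariant probability measure on $Y$ for which $\chi$ is Haar distributed and the $z(\nu)$ are standard Gaussian, all independent. It is carried by the compact metrizable sets $N'_k\times\widehat Z$, on which $y\mapsto\omega_y$ is pointwise continuous. Let $Y_0$ be the set of $y$ such that $\chi$ has trivial stabiliser in $\Lambda$. It is invariant and has measure $1$.

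\emph{Step 2: every weak* limit $\psi\in\cL^*$ of states $\omega_y$ with $y\in Y_0$ has norm $0$ or $1$.} Let $(\pi,\xi)$ be the GNS representation of $\omega_y$. As $\Gamma$ centralises $N\times Z$, the formula $W(s)T\xi=\pi(s)T\pi(s)^*\xi$, for $T\in\pi(G)''$, defines a unitary representation $W$ of $\Gamma$. Up to phases it permutes the orthonormal basis $\pi(d)\xi$, $dZ\in\Delta/Z$, by conjugation.

If $d$ has image $\lambda\ne1$ in $\Lambda$, then $Z$ acts on $\pi(d)\xi$ by the nontrivial character $(\lambda\chi)\bar\chi$. If $d\in\Gamma\setminus Z$, then the orbit of $dZ$ is infinite. So the fixed vectors of $W$ are the multiples of $\xi$. By property~(T) there are a finite set $F\subset\Gamma$ and a constant $\kappa$, independent of $y$, such that for selfadjoint $A\in\cL$,
\[
\omega_y(A^2)-\omega_y(A)^2=\operatorname{dist}(\pi(A)\xi,\C\xi)^2\le\kappa\max_{s\in F}\|[\varphi(s),A]\|^2 .
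\]
The inequality between the outer terms passes to $\psi$. Let $A$ run through an approximate identity of $\cL$ which is quasicentral in $M(\cL)$ [Ar]. We get $\|\psi\|\le\|\psi\|^2$, which proves the claim.

\emph{Step 3: a slowly varying function.} Since $\Lambda$ has property~(T), there is an $\eps\in(0,\frac14)$ with the following property. Every real positive definite function $\tau$ on $\Lambda$ with $\tau(1)=1$ and $\tau\ge1-2\eps$ on $\Sigma$ satisfies $\tau\ge\frac12$ everywhere.

From the quasicentral approximate identity choose $A$, with $0\le A\le1$, such that $\omega_\mu(A)>1-\eps/4$ and $\|[\varphi(s),A]\|<\frac14$ for $s\in\Sigma$. Put $f(y)=\omega_y(A)$ and $\Omega=\{f\ge\frac34\}$. By Lemma~\ref{states}, $f$ is Borel and $\int f\,d\mu>1-\eps/4$. With \eqref{equiv} we obtain
\begin{equation}\label{slow}
\mu(\Omega)>1-\eps,\qquad|f(sy)-f(y)|<\tfrac14\quad(s\in\Sigma,\ y\in Y).
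\end{equation}

\emph{Step 4: a gap.} We claim that there is a finite set $B\subset\Lambda$, containing $1$, such that for $y=(z,\chi)$ and $y'=(z',\chi)$ in $Y_0$,
\begin{equation}\label{gap}
z|_B=z'|_B,\quad f(y)\ge\tfrac34,\quad f(y')\ge\tfrac14\quad\Longrightarrow\quad f(y')>\tfrac12 .
\end{equation}
If not, take counterexamples $y_j,y_j'$ for finite sets $B_j$ increasing to $\Lambda$. Let $\psi,\psi'$ be the weak* limits of $\omega_{y_j},\omega_{y'_j}$ along a free ultrafilter. They are nonzero, so they are states by Step~2. By Lemma~\ref{states}(1) they are then also the pointwise limits on $G$.

Hence $\psi$ and $\psi'$ agree at every element of $G$ whose $N$-component is finitely supported. These elements are dense and both functions are continuous, so $\psi=\psi'$. This contradicts $\psi(A)\ge\frac34$ and $\psi'(A)\le\frac12$.

\emph{Step 5: a perturbation.} By Lemma~\ref{proper}(2) there is an $r_0>0$ such that $f(z,\chi)\ge\frac14$ implies $|z(\nu)|\le r_0$ for all $\nu\in B$. Put $r=3r_0$, and for $y=(z,\chi)$ put $y^\sharp=(z+r\delta_1,\chi)$. Then $\lambda y^\sharp$ differs from $\lambda y$ only in the coordinate $\lambda$ of $z$, and there by $r$. So for $y\in Y_0$,
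\begin{equation}\label{prop}
f(\lambda y)\ge\tfrac34,\quad f(\lambda y^\sharp)\ge\tfrac14\quad\Longrightarrow\quad\lambda\notin B\ \text{ and }\ f(\lambda y^\sharp)>\tfrac12 .
\end{equation}
Here the first conclusion follows from the choice of $r$, and the second then follows from \eqref{gap}. By invariance of $\mu$,
\[
\mu\{y:\lambda y^\sharp\in\Omega\}=\int_\Omega e^{rz(\lambda)-r^2/2}\,d\mu .
\]
The functions $e^{rz(\lambda)-r^2/2}-1$, $\lambda\in\Lambda$, are orthogonal and bounded in $L^2(\mu)$. So the right hand side tends to $\mu(\Omega)>\frac34$ as $\lambda\to\infty$. Fix $\lambda\neq1$ for which it exceeds $\frac12$.

\emph{Step 6: percolation.} We use an argument of Lyons and Schramm [LS]. Write $\nu\sim_y\nu'$ if $\nu=\nu'$, or if there is a path $\nu=\nu_0,\dots,\nu_n=\nu'$ with $\nu_{i+1}\nu_i^{-1}\in\Sigma$ and all $\nu_iy\in\Omega$. For each $y$ this is an equivalence relation on $\Lambda$, so its indicator function is a positive definite kernel.

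Put $\tau(\nu)=\mu\{y:1\sim_y\nu\}$. By invariance, $\mu\{y:\nu\sim_y\nu'\}=\tau(\nu'\nu^{-1})$, so $\tau$ is positive definite. By \eqref{slow}, $\tau\ge1-2\eps$ on $\Sigma$. Hence $\tau(\lambda)\ge\frac12$.

So there is a $y\in Y_0$ with $\lambda y^\sharp\in\Omega$ and a path $1=\nu_0,\dots,\nu_n=\lambda$ with all $\nu_iy\in\Omega$. We have $f(\nu_ny^\sharp)>\frac12$. If $f(\nu_iy^\sharp)>\frac12$ and $i\ge1$, then $f(\nu_{i-1}y^\sharp)>\frac14$ by \eqref{slow}. By \eqref{prop} it follows that $\nu_{i-1}\notin B$ and $f(\nu_{i-1}y^\sharp)>\frac12$. Descending along the path we reach $1=\nu_0\notin B$, a contradiction.
\end{proof}

\begin{remark}
We do not know whether CH can be removed from Corollary~\ref{typeI}, or whether (P) alone suffices for the noncommutative Examples (2) and (3). For Polish groups which are not of type~I we have no necessary and sufficient condition. Theorem~\ref{counter} shows that neither tightness nor the existence of direct integral decompositions is one.
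\end{remark}

\section*{Bibliography.}
\begin{list}{}{\setlength{\leftmargin}{3.6em}\setlength{\labelwidth}{3.1em}\setlength{\itemsep}{0pt}}
\item[{[Ab]}] U. Abraham: Proper forcing. In: Handbook of Set Theory, 333--394, Springer (2010)
\item[{[Ar]}] W. Arveson: Notes on extensions of C*-algebras. Duke Math. J. \textbf{44}, 329--355 (1977)
\item[{[BHV]}] B. Bekka, P. de la Harpe, A. Valette: Kazhdan's Property (T). Cambridge University Press (2008)
\item[{[BJ]}] T. Bartoszy\'nski, H. Judah: Set Theory: On the Structure of the Real Line. A K Peters (1995)
\item[{[Co]}] Y. de Cornulier: Finitely presentable, non-Hopfian groups with Kazhdan's Property (T) and infinite outer automorphism group. Proc. Amer. Math. Soc. \textbf{135}, 951--959 (2007)
\item[{[Di]}] J. Dixmier: C*-algebras. North-Holland (1977)
\item[{[FS]}] V. Fischer, L. Schembecker: Partitions of the Baire space into compact sets. arXiv:2312.09994
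\item[{[GN1]}] H. Grundling, K.-H. Neeb: Full regularity for a C*-algebra of the canonical commutation relations. Rev. Math. Phys. \textbf{21}, 587--613 (2009). Erratum: ibid. \textbf{30}, no.~10 (2018). arXiv:math/0605413
\item[{[GN2]}] H. Grundling, K.-H. Neeb: Infinite tensor products of $C_0(\R)$: towards a group algebra for $\R^{(\N)}$. J. Operator Theory \textbf{70}, 311--353 (2013)
\item[{[Go]}] T. Goto: Forcing and cardinal invariants of universally null sets. arXiv:2607.12936
\item[{[Gr1]}] H. Grundling: A group algebra for inductive limit groups. Continuity problems of the canonical commutation relations. Acta Appl. Math. \textbf{46}, 107--145 (1997)
\item[{[Gr2]}] H. Grundling: Group algebras for groups which are not locally compact. arXiv:math/0404020. See also: Generalising group algebras. J. London Math. Soc. \textbf{72}, 742--762 (2005), and its erratum
\item[{[GV]}] I.M. Gelfand, N.Ya. Vilenkin: Generalized Functions, Vol.~4. Academic Press (1964)
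\item[{[Ke]}] A.S. Kechris: Classical Descriptive Set Theory. Springer (1995)
\item[{[LS]}] R. Lyons, O. Schramm: Indistinguishability of percolation clusters. Ann. Probab. \textbf{27}, 1809--1836 (1999)
\item[{[Mi]}] A.W. Miller: Covering $2^\omega$ with $\omega_1$ disjoint closed sets. In: The Kleene Symposium, 415--421, North-Holland (1980)
\item[{[Ne]}] K.-H. Neeb: A complex semigroup approach to group algebras of infinite dimensional Lie groups. Semigroup Forum \textbf{77}, 5--35 (2008)
\item[{[Pes]}] V. Pestov: Abelian topological groups without irreducible Banach representations. Lecture Notes in Pure and Appl. Math. \textbf{201}, 343--349, Dekker (1998)
\item[{[Sp]}] O. Spinas: Partition numbers. Ann. Pure Appl. Logic \textbf{90}, 243--262 (1997)
\end{list}

\end{document}
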